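# Two-Sample Testing on General Domains under Adaptive Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** From independent samples, spectral regularized kernel tests detect differences between two distributions that are too small to be estimated. We determine how much of this advantage can be guaranteed when the items to be labeled are selected adaptively. First, we show that under fully sequential sampling it disappears, up to a logarithmic factor, for every convex symmetric class of continuous functions that contains a constant, on every path-connected domain. There is a sampling rule under which the data have exactly the null distribution, although the signal energy is of the order of the fat-shattering dimension. Second, for every bounded continuous kernel on such a domain, we find the minimax separation under $r$ rounds of sampling. It is of order $\sqrt{rk_*}/n$ for $r\le k_*$, where $k_*$ is a critical dimension defined by the Kolmogorov widths of the kernel, and the constants do not depend on the kernel or the domain. For $r>k_*$ it is $k_*/n$ up to a logarithmic factor. For Sobolev kernels the exact rate is $(\sqrt r/n)^{4s/(4s+d)}$ until it reaches the estimation rate $n^{-2s/(2s+d)}$. Two Tikhonov regularized statistics attain these rates without knowledge of the sampling rule.

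## 1 Introduction

Let $P$ and $Q$ be distributions on a space $\mathcal X$, and put $R=(P+Q)/2$ and $u=dP/dR-1$. If a fair coin $Y\in\{-1,1\}$ decides whether an item $X$ is drawn from $P$ or from $Q$, then $X\sim R$ and $\mathbb E[Y\mid X]=u(X)$. The two-sample problem is thus to test $H_0:u=0$ from labeled items. The quantity $\|u\|^2_{L^2(R)}$ is within a factor of two of the squared Hellinger distance between $P$ and $Q$.

A basic fact about this problem, going back to Ingster (1987), is that testing is easier than estimation. Hagrass, Sriperumbudur and Li (2024) extended it to general domains by regularizing the kernel test of Gretton et al. (2012). If $u$ lies in a ball of a reproducing kernel Hilbert space (RKHS) with eigenvalues of order $i^{-\beta}$, their test detects a squared distance of order $n^{-2\beta/(2\beta+1)}$. The squared estimation error is of the larger order $n^{-\beta/(\beta+1)}$. Roughly, a signal with $k$ effective coordinates is detected at squared size $\sqrt k/n$ and estimated to squared error $k/n$. See Balasubramanian et al. (2021) for goodness-of-fit testing and Hagrass and Sriperumbudur (2026) for recent developments.

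These results concern independent samples. When labels are expensive, the next items to be labeled are often selected using the labels seen so far. Tests built from martingales remain valid for sequentially collected data (Shekhar and Ramdas, 2024; Li et al., 2024; Sandoval et al., 2026). Their power, however, is typically analyzed through the regret or the estimation error of a learner. The goal of this paper is to decide, on general domains, whether learning $u$ is really necessary, and how the answer depends on the amount of adaptivity.

We first describe the minimax framework. A *sampling rule* selects $X_t\in\mathcal X$ as a measurable function of a random seed $\omega$ and of $Y_1,\dots,Y_{t-1}$. The label $Y_t\in\{-1,1\}$ satisfies
$$\mathbb E[Y_t\mid \omega,Y_1,\dots,Y_{t-1}]=u(X_t),\qquad t=1,\dots,n.$$
The rule has $r$ *rounds*, $1\le r\le n$, if there are times $0=t_0\le\dots\le t_r=n$ such that $t_b$ and $(X_t)_{t_{b-1}<t\le t_b}$ are determined by $\omega$ and $Y_1,\dots,Y_{t_{b-1}}$. Independent sampling has one round, and every rule has $n$ rounds. We impose no centering condition on $u$, so the groups may have unequal proportions under the alternative.

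A rule may avoid the region where $u\ne0$. Separation is therefore measured on the sampled items, by the *energy*
$$\mathcal E(u)=\sum_{t=1}^n u(X_t)^2 .$$
Under independent sampling from $R$, the mean of $\mathcal E(u)/n$ is $\|u\|^2_{L^2(R)}$. Fix $\alpha,\delta>0$ with $\alpha+\delta<1$. For a class $\mathcal F$, the *minimax separation* $\Delta^*_{n,r}(\mathcal F)$ is the infimum of all $\Delta>0$ such that every $r$-round rule admits a test $\phi(\omega,Y_1,\dots,Y_n)\in[0,1]$ with
$$\mathbb E_0\phi\le\alpha,\qquad \sup_{u\in\mathcal F}\mathbb E_u\big[(1-\phi)\,\mathbf 1\{\mathcal E(u)\ge n\Delta\}\big]\le\delta. \tag{1.1}$$
This is the guarantee available to an analyst who did not choose the rule. Our lower bounds hold even if the analyst knows the rule, and our tests do not use it.

### Contributions

*(i)* Theorem 3.1 treats any convex symmetric class of continuous functions that contains a constant, on any path-connected domain. If the class shatters $k$ points at scale $\varepsilon$, then a sequential rule hides energy of order $\min\{k,n\varepsilon^2\}$ perfectly: the labels are independent fair coins. Consequently, for every such class, testing is at least as hard as estimation up to a logarithmic factor (Corollary 3.2). Under standard entropy conditions we obtain the exact rate (Corollary 3.3).

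*(ii)* Theorem 4.3 gives the minimax separation over the unit ball of an RKHS as a function of the number of rounds. It requires no decay condition on the eigenvalues, no bound on the eigenfunctions and no translation invariance. Under polynomial decay it yields (Corollary 4.4)
$$\Delta^*_{n,r}\asymp\min\Big\{\big(\sqrt r/n\big)^{\frac{2\beta}{2\beta+1}},\ n^{-\frac{\beta}{\beta+1}}\Big\}.$$
The rate of Hagrass et al. (2024) is the value at $r=1$. It can be guaranteed if and only if the number of rounds stays bounded.

*(iii)* Theorems 4.1 and 4.2 show that these rates are attained by two versions of the Tikhonov regularized statistic, with no sample splitting.

The closest earlier lower bounds are those of Khamaru et al. (2021) and Lattimore (2023), and more recently Hu and Simchi-Levi (2026). They show that adaptive covariates make inference on a linear functional harder, in linear models or for specially constructed kernels. Chen et al. (2026) give related lower bounds for self-normalized martingales. The idea of steering the design by the current estimate comes from this line of work. Those constructions use covariates that can be adjusted freely in some direction. Here the class and the domain are given, and they need not offer free coordinates or localized bump functions.

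The main new tool, Lemma A.1, produces a substitute for these from convexity and connectedness alone. Its proof uses the stable lotteries of Cheng et al. (2020) from social choice theory. A lower bound for general kernels in the different problem of bandit regret was given by Ma and Scarlett (2026).

## 2 Definitions & Notation

We write $[k]=\{1,\dots,k\}$, $|v|$ for the Euclidean norm and $\preceq$ for the positive semidefinite order. The constants $c,C>0$ depend only on $(\alpha,\delta)$ and may change from line to line. The constants implied by $\lesssim$ and $\asymp$ may also depend on the decay parameters in the statement concerned.

For a given rule, $\mathbb P_u$ is the law of the data. For a prior $\pi$, $\mathbb P_\pi$ is the joint law of $u\sim\pi$ and the data, and $\bar{\mathbb P}_\pi$ is the marginal law of the data. We put $\xi_t=Y_t-u(X_t)$.

A class $\mathcal F$ *$\varepsilon$-shatters* $x_1,\dots,x_k$ if there are numbers $b_j$ such that, for each $\sigma\in\{-1,1\}^k$, some $f\in\mathcal F$ has $\sigma_j(f(x_j)-b_j)\ge\varepsilon$ for all $j$. The supremum of such $k$ is the fat-shattering dimension $\mathrm{fat}_\varepsilon(\mathcal F)$. The smallest size of an $\varepsilon$-net of $\mathcal F$ in the supremum norm is $N_\infty(\mathcal F,\varepsilon)$.

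For an RKHS $\mathscr H$ with kernel $K$, the *Kolmogorov widths* are
$$w_k=\inf_{V\subset\mathscr H,\ \dim V\le k}\ \sup_{x\in\mathcal X}\ \mathrm{dist}_{\mathscr H}\big(K(\cdot,x),V\big).$$

## 3 Hardness of testing under sequential sampling

The following assumption is in force throughout.

$(A_0)$ $\mathcal X$ is a path-connected, second countable topological space with its Borel $\sigma$-algebra.

In this section the class of alternatives is subject only to the next condition.

$(A_1)$ $\mathcal F$ is a convex set of continuous functions from $\mathcal X$ to $[-1,1]$, with $\mathcal F=-\mathcal F$, and it contains the constant function $1/2$.

**Theorem 3.1 (Perfectly hidden signals).** *There is an absolute constant $c_0>0$ with the following property. Suppose $(A_1)$ holds and $\mathcal F$ $\varepsilon$-shatters $k\ge2$ points. Let $n\ge1$ and $\rho=c_0\min\{k,n\varepsilon^2\}$. Then there are a sampling rule and a finitely supported prior $\pi$ on $\mathcal F$ such that*
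$$\bar{\mathbb P}_\pi=\mathbb P_0\qquad\text{and}\qquad\mathbb P_\pi\{\mathcal E(u)>\rho\}\ge1-2e^{-\rho/2}.$$

**Remark 3.1.** *(i)* The rule always samples at a zero of the posterior mean of $u$. It is thus a form of uncertainty sampling (Lewis and Gale, 1994), a standard method in active learning.

*(ii)* The mechanism is visible on a single arc. Suppose $u(z)=a(\sigma-z)$ for $z\in[-1,1]$, where $a$ is small and $\sigma$ is an unknown sign. If $z$ is set to the posterior mean of $\sigma$, the next label is a fair coin, as in the probabilistic bisection of Horstein (1963). Yet $|u(z)|$ stays of order $a$ for about $a^{-2}$ steps. So one arc hides a constant amount of energy. The work in the proof is to make a constant fraction of $k$ arcs behave in this way simultaneously, in an arbitrary class.

To compare with estimation, let $\mathrm{Est}_n(\mathcal F)$ be the supremum, over fixed designs $x_1,\dots,x_n$, of the minimax risk $\inf_{\hat u}\sup_{u\in\mathcal F}\mathbb E_u\,\mathcal E(\hat u-u)/n$.

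**Corollary 3.2 (Testing versus estimation).** *Under $(A_1)$,*
$$\Delta^*_{n,n}(\mathcal F)\ge c\,\sup_{\varepsilon>0}\min\Big\{\varepsilon^2,\frac{\mathrm{fat}_\varepsilon(\mathcal F)}n\Big\}
\qquad\text{and}\qquad
\Delta^*_{n,n}(\mathcal F)\ge c\,\frac{\mathrm{Est}_n(\mathcal F)}{\log(en)}.$$

**Corollary 3.3 (Minimax separation–polynomial entropy).** *Suppose $(A_1)$ holds and, for some $p>0$ and all small $\varepsilon$, $\mathrm{fat}_\varepsilon(\mathcal F)\gtrsim\varepsilon^{-p}$ and $\log N_\infty(\mathcal F,\varepsilon)\lesssim\varepsilon^{-p}$. Then $\Delta^*_{n,n}(\mathcal F)\asymp n^{-2/(2+p)}$.*

For example, the unit Hölder ball of any smoothness $s>0$ on $[0,1]^d$ has $p=d/s$. Its minimax separation is therefore the estimation rate $n^{-2s/(2s+d)}$.

## 4 Spectral regularized tests for adaptively sampled data

We now turn to kernels and to an arbitrary number of rounds.

$(A_2)$ $K$ is a continuous kernel with $\sup_xK(x,x)\le1$, and the constant function $1$ belongs to $\mathscr H$ with $\|1\|_{\mathscr H}\le2$.

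The last requirement can always be met by replacing $K$ with $(1+K)/2$. This only rescales the maximum mean discrepancy and the centered covariance operator. Under $(A_2)$, the unit ball $\mathcal B$ of $\mathscr H$ satisfies $(A_1)$. Up to the radius, it corresponds to smoothness index $\theta=1/2$ in Hagrass et al. (2024). Define
$$q(k)=\sqrt{k\min\{r,k\}},\qquad k_*=\min\{k\ge1:\ nw_k^2\le k\,q(k)\}. \tag{4.1}$$
Since $w_k\le1$, we have $k_*\le n$.

### 4.1 Test statistics

Fix $\mu>0$. Let $\mathbf K_b$ be the Gram matrix of the items in round $b$, and put $H_b=\mathbf K_b(\mathbf K_b+\mu I)^{-1}$. The *batched statistic* compares labels only within rounds:
$$T_\mu=\sum_{b=1}^r\ \sum_{\substack{t_{b-1}<i,j\le t_b\\ i\ne j}}(H_b)_{ij}Y_iY_j .$$
Let $\mathbf K$ be the Gram matrix of all $n$ items and $\mathbf Y$ the vector of all labels. The *sequential statistic* is
$$S_\mu=\mathbf Y^\top\mathbf K(\mathbf K+\mu I)^{-1}\mathbf Y-\log\det(I+\mathbf K/\mu).$$

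### 4.2 Critical regions and separation boundaries

**Theorem 4.1 (Batched test).** *Suppose $(A_2)$ holds and $r\le k_*$. Let $\mu=2\sqrt{k_*/r}$. For every $r$-round rule, the test that rejects when $T_\mu>\sqrt{3rk_*/\alpha}$ satisfies (1.1) over $\mathcal B$ with $\Delta=C\sqrt{rk_*}/n$.*

The next result is an application of the method of mixtures, as in Abbasi-Yadkori et al. (2011). We include it because Theorem 4.3 shows when it is optimal. Let $\gamma(\mu)$ be the supremum of $\log\det(I+\mathbf K/\mu)$ over all choices of $n$ points.

**Theorem 4.2 (Sequential test).** *Suppose $(A_2)$ holds and $\mu>0$. For every rule, the test that rejects when $S_\mu\ge2\log(1/\alpha)$ satisfies (1.1) over $\mathcal B$ with*
$$n\Delta=2\mu+2\gamma(\mu)+4\log(1/\alpha)+8\log(1/\delta).$$

### 4.3 Minimax optimality

**Theorem 4.3 (Minimax separation–$r$ rounds).** *Suppose $(A_2)$ holds and $1\le r\le n$. If $r\le k_*$, then*
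$$c\,\frac{\sqrt{rk_*}}n\le\Delta^*_{n,r}(\mathcal B)\le C\,\frac{\sqrt{rk_*}}n .$$
*If $r>k_*$, then*
$$c\,\frac{k_*}n\le\Delta^*_{n,r}(\mathcal B)\le C\,\frac{k_*}n\log\Big(e+\frac n{k_*^2}\Big).$$
*The constants do not depend on $\mathcal X$, $K$, $n$ or $r$.*

**Corollary 4.4 (Polynomial decay).** *Suppose $(A_2)$ holds and $w_k^2\asymp k^{1-\beta}$ with $\beta>1$. Then, for all $1\le r\le n$,*
$$\Delta^*_{n,r}(\mathcal B)\asymp
\begin{cases}(\sqrt r/n)^{\frac{2\beta}{2\beta+1}},& r\le n^{\frac1{\beta+1}},\\[1mm]
n^{-\frac\beta{\beta+1}},& r> n^{\frac1{\beta+1}}.\end{cases}$$

**Corollary 4.5 (Exponential decay).** *Suppose $(A_2)$ holds and $w_k^2\asymp e^{-\tau k}$ with $\tau>0$. Then $k_*\asymp\log(en)$, and $\Delta^*_{n,r}(\mathcal B)\asymp\sqrt{r\log(en)}/n$ whenever $r\le k_*$.*

**Remark 4.1.** *(i)* Widths replace eigenvalues because there is no fixed sampling distribution. For any $R$, the eigenvalues $\lambda_i$ of the covariance operator satisfy $\sum_{i>k}\lambda_i\le w_k^2$. If $K$ has a pointwise Mercer expansion with uniformly bounded eigenfunctions, then $w_k^2$ is of the same order as the tail sum of its eigenvalues. In that case, eigenvalues of order $i^{-\beta}$ give the hypothesis of Corollary 4.4.

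*(ii)* The Sobolev space of order $s>d/2$ on the $d$-dimensional torus is such an example, with $\beta=2s/d$. Its rate is $(\sqrt r/n)^{4s/(4s+d)}$ up to $r=n^{d/(2s+d)}$ rounds, and $n^{-2s/(2s+d)}$ beyond.

## 5 Discussion

On a path-connected domain, the gap between testing and estimation depends on how the data were collected. For kernels, the detectable energy grows from $\sqrt k$ to $k$ as $\sqrt{rk}$, where $k$ is the effective dimension. For general convex classes the gap closes, up to a logarithm, under fully sequential sampling. These are statements about the worst sampling rule. A rule designed for testing can increase power, as in Li et al. (2024).

Several questions remain. (i) For $r>k_*$, the bounds of Theorem 4.3 differ by a logarithm, which we remove only under polynomial decay. (ii) The $r$-round lower bound uses Hilbert space structure, through Lemma A.5. We do not know whether it holds for all classes satisfying $(A_1)$. (iii) The lower bounds rely on the intermediate value theorem and do not cover disconnected domains. (iv) The absolute constants in the lower bounds are very small, and we have not tried to improve them.

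## 6 Proofs

The lemmas used below are stated and proved in Appendix A.

### 6.1 Proof of Theorem 3.1

Let $x_1,\dots,x_k$ be $\varepsilon$-shattered; necessarily $\varepsilon\le1$. For each $\sigma$, half the difference of the functions realizing $\sigma$ and $-\sigma$ is some $f\in\mathcal F$ with $\sigma_jf(x_j)\ge\varepsilon$ for all $j$. The convex hull of these $2^k$ value vectors has support function at least $\varepsilon\|\cdot\|_1$, so it contains $[-\varepsilon,\varepsilon]^k$. Hence there are $g_\sigma\in\varepsilon^{-1}\mathcal F$ with $g_\sigma(x_j)=\sigma_j$ for all $j$.

Apply Lemma A.1 to $G=\mathrm{conv}\{\pm g_\sigma\}$, and let $A_j$, $J$ and $h$ be as given there. Put
$$u_\sigma=a(h+g_\sigma),\qquad a^2=\frac{\min\{\varepsilon^2,k/n\}}{64C_0^2},$$
and let $\pi$ be the law of $u_\sigma$ for uniform $\sigma$. Since $G\subset\varepsilon^{-1}\mathcal F$ and $[-1,1]\subset2\varepsilon^{-1}\mathcal F$, we have $h+g_\sigma\in4C_0\varepsilon^{-1}\mathcal F$. Thus $u_\sigma\in\frac12\mathcal F$, and in particular $|u_\sigma|\le1/2$.

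We define the rule recursively. Let $L_t(\sigma)=\prod_{i\le t}(1+u_\sigma(X_i)Y_i)$, and let
$$m_t=\frac{\sum_\sigma L_{t-1}(\sigma)g_\sigma}{\sum_\sigma L_{t-1}(\sigma)}\in G$$
be the posterior mean of $g_\sigma$. By Lemma A.1(a), the set $J_t=\{j\in J:\mathrm{osc}_j(m_t)\le1/4\}$ has at least $31|J|/32$ elements. For $j\in J_t$ we have $|m_t|\le5/4$ on $A_j$, while $h$ takes the values $2$ and $-2$ there. Since $A_j$ is connected, $h+m_t$ has a zero $z_{t,j}\in A_j$. Draw $j_t$ uniformly from $J_t$ and set $X_t=z_{t,j_t}$. There are finitely many histories, so this rule is measurable.

The likelihood ratio of $\bar{\mathbb P}_\pi$ to $\mathbb P_0$ after $t$ steps is $\bar L_t=2^{-k}\sum_\sigma L_t(\sigma)$. It satisfies
$$\bar L_t=\bar L_{t-1}\big(1+a\,(h+m_t)(X_t)\,Y_t\big)=\bar L_{t-1}.$$
Hence $\bar L_n=1$, that is, $\bar{\mathbb P}_\pi=\mathbb P_0$.

Finally, take $c_0=2^{-14}C_0^{-2}$. Then $\rho=na^2/256\le|J|/32$, and Lemma A.2 gives the bound on the energy. ∎

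### 6.2 Proof of Corollary 3.2

The first inequality follows from Theorem 3.1 and Lemma A.3(ii) when $\mathrm{fat}_\varepsilon(\mathcal F)\ge2$, and from Lemma A.3(i) otherwise.

For the second, let $c'$ be the constant in the first, and put $\varepsilon^2=2\Delta^*_{n,n}(\mathcal F)/c'$. The first inequality forces $\mathrm{fat}_\varepsilon(\mathcal F)\le n\varepsilon^2$, and Lemma A.3(i) gives $n\varepsilon^2\ge c$.

We use Theorem 1 of Mendelson and Vershynin (2003). It states that there is an absolute constant $C_1$ such that, for any class bounded by $1$, any probability measure $\nu$ and any $0<y<1$, every $y$-separated subset of the class in $L^2(\nu)$ has at most $(2/y)^{C_1\mathrm{fat}_{y/C_1}}$ elements.

Take $y=C_1\varepsilon$. If $y\ge1$, then $\mathrm{Est}_n(\mathcal F)\le1\le C_1^2\varepsilon^2$. Otherwise, for any fixed design, $\mathcal F$ has a $y$-net in the empirical norm whose size $N$ satisfies $\log N\le Cn\varepsilon^2\log(en)$. The errors $\xi_t$ are independent and $1$-sub-Gaussian. By the standard oracle inequality for a finite class, least squares over the net has risk at most $C(y^2+(1+\log N)/n)\le C\varepsilon^2\log(en)$. ∎

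### 6.3 Proof of Corollary 3.3

The lower bound follows from Corollary 3.2 with $\varepsilon\asymp n^{-1/(2+p)}$.

For the upper bound, take an $\varepsilon$-net of size $N=N_\infty(\mathcal F,\varepsilon)$, and reject when
$$\frac1N\sum_{f\text{ in the net}}\exp\Big(\sum_tf(X_t)Y_t-\tfrac12\mathcal E(f)\Big)\ge\frac1\alpha .$$
By Lemma A.6 and Markov's inequality, the level is at most $\alpha$.

Given $u\in\mathcal F$, let $f$ be a net point within $\varepsilon$ of $u$. Lemma A.6 with $\kappa=1/4$ shows that, with probability at least $1-\delta$,
$$\sum_tf(X_t)Y_t-\tfrac12\mathcal E(f)=\tfrac12\mathcal E(u)-\tfrac12\mathcal E(f-u)+\sum_tf(X_t)\xi_t\ \ge\ \tfrac14\mathcal E(u)-\tfrac34n\varepsilon^2-4\log\tfrac1\delta .$$
Here we used $\mathcal E(f)\le2\mathcal E(u)+2n\varepsilon^2$. Therefore
$$n\Delta^*_{n,n}(\mathcal F)\le4\log(N/\alpha)+3n\varepsilon^2+16\log(1/\delta),$$
and the same choice of $\varepsilon$ completes the proof. ∎

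### 6.4 Proof of Theorem 4.1

Write $k=k_*$ and $q=\sqrt{rk}$. Then $\mu=2q/r\ge2$ and $nw_k^2\le kq$. By Lemma A.7(i),
$$\sum_b\mathrm{Tr}\,H_b\le rk+\frac{nw_k^2}\mu\le\frac32q^2. \tag{6.1}$$

Let $B_b$ be $H_b$ with its diagonal set to zero. Since $0\preceq H_b\preceq I$, the operator norm of $B_b$ is at most $1$, and $\mathrm{Tr}\,B_b^2\le\mathrm{Tr}\,H_b$. Let $\mathbf Y_b$, $\mathbf u_b$ and $\boldsymbol\xi_b$ collect $Y_t$, $u(X_t)$ and $\xi_t$ over round $b$, and put $e_b=|\mathbf u_b|^2$. Then $T_\mu=\sum_b\mathbf Y_b^\top B_b\mathbf Y_b$, and
$$\mathbf Y_b^\top B_b\mathbf Y_b=\mathbf u_b^\top B_b\mathbf u_b+Z_b,\qquad Z_b=2\mathbf u_b^\top B_b\boldsymbol\xi_b+\boldsymbol\xi_b^\top B_b\boldsymbol\xi_b .$$
Given $\omega$ and the earlier rounds, $B_b$ and $\mathbf u_b$ are fixed. The entries of $\boldsymbol\xi_b$ are then independent and centered, with variance at most $1$. Since $B_b$ has zero diagonal, the two terms of $Z_b$ are centered and uncorrelated. Thus $(Z_b)$ is a martingale difference sequence with conditional variances at most $4e_b+2\,\mathrm{Tr}\,H_b$.

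Under $H_0$, this and (6.1) give $\mathbb E_0T_\mu^2\le3q^2$. Chebyshev's inequality proves the level.

Now let $u\in\mathcal B$. Since $H_b\preceq\mathbf K_b/\mu$, the diagonal entries of $H_b$ are at most $1/2$. Lemma A.7(ii) gives $\mathbf u_b^\top H_b\mathbf u_b\ge e_b-\mu$. Hence
$$\sum_b\mathbf u_b^\top B_b\mathbf u_b\ge\tfrac12\mathcal E(u)-2q. \tag{6.2}$$

The energy is random, so we control $\sum_bZ_b$ by the Hájek–Rényi weighting. Put $\rho=Cq$, $d_b=\rho+e_1+\dots+e_b$ and $W_b=\sum_{i\le b}Z_i/d_i$. The weights are predictable, so $(W_b)$ is a martingale. Since $\sum_be_b/d_b^2\le1/\rho$, Doob's inequality and (6.1) give
$$\mathbb P_u\Big\{\max_b|W_b|>\tfrac1{16}\Big\}\le256\Big(\frac4\rho+\frac{3q^2}{\rho^2}\Big)\le\delta$$
for $C$ large enough. Summation by parts gives $|\sum_bZ_b|\le2d_r\max_b|W_b|$. If $\max_b|W_b|\le1/16$ and $\mathcal E(u)\ge\rho$, this is at most $\mathcal E(u)/4$. Then (6.2) yields $T_\mu\ge\rho/4-2q$, which exceeds $q\sqrt{3/\alpha}$ for $C$ large enough. ∎

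### 6.5 Proof of Theorem 4.2

Given $\omega$, the rule can reach only finitely many points. Let $f$ be an independent centered Gaussian vector indexed by these points, with covariance $K/\mu$. A Gaussian integral gives
$$e^{S_\mu/2}=\mathbb E_f\exp\Big(\sum_tf(X_t)Y_t-\tfrac12\mathcal E(f)\Big).$$
By Lemma A.6 and Fubini's theorem, $\mathbb E_0e^{S_\mu/2}\le1$. This proves the level.

For $u\in\mathcal B$, Lemma A.7(ii) with $y=\mathbf Y$ and $f=u$ gives
$$S_\mu\ge\mathcal E(u)+2\sum_tu(X_t)\xi_t-\mu-\gamma(\mu).$$
By Lemma A.6 with $\kappa=1/2$, with probability at least $1-\delta$ the right side is at least $\frac12\mathcal E(u)-4\log(1/\delta)-\mu-\gamma(\mu)$. This is at least $2\log(1/\alpha)$ when $\mathcal E(u)\ge n\Delta$. ∎

### 6.6 Proof of Theorem 4.3

*Upper bounds.* The case $r\le k_*$ is Theorem 4.1. If $r>k=k_*$, then $nw_k^2\le k^2$. We treat the largest $k$ eigenvalues of $\mathbf K$ by concavity and $\mathrm{Tr}\,\mathbf K\le n$, and the others by Lemma A.7(i). This gives
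$$\gamma(k)\le k\log(1+n/k^2)+nw_k^2/k\le k\log(1+n/k^2)+k.$$
Now apply Theorem 4.2 with $\mu=k$.

*Lower bounds.* In both cases we must show $n\Delta^*_{n,r}(\mathcal B)\ge c\,q(k_*)$. If $k_*<16$, this follows from Lemma A.3(i). Otherwise, put $k=\lfloor k_*/8\rfloor\ge2$ and $w=w_{k_*-1}$. The minimality of $k_*$ in (4.1) and the bound $k\ge k_*/16$ give
$$nw^2>(k_*-1)\,q(k_*-1)\ge k\,q(k),\qquad q(k)\ge q(k_*)/16. \tag{6.3}$$

*Step 1: the prior.* By Lemma A.4, there are points $x_1,\dots,x_k$ whose Gram matrix $\Gamma$ satisfies $\Gamma\succeq(w^2/32)I$. Define
$$\psi(x)=\Gamma^{-1}\big(K(x_1,x),\dots,K(x_k,x)\big)^\top,\qquad g_v=\langle v,\psi(\cdot)\rangle\quad(v\in\mathbb R^k).$$
Then $g_v(x_j)=v_j$ and $\|g_v\|^2_{\mathscr H}=v^\top\Gamma^{-1}v\le32|v|^2/w^2$.

Apply Lemma A.1 to $G=\{g_v:|v|\le\sqrt k\}$. For uniform $\sigma\in\{-1,1\}^k$, let $\pi$ be the law of
$$u_\sigma=a(h+g_\sigma),\qquad na^2=c_1q(k),$$
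where $c_1>0$ will be small. Since $\|1\|_{\mathscr H}\le2$ and $w\le1$, we have $\|h+g_\sigma\|_{\mathscr H}\le14C_0\sqrt k/w$. By (6.3), $a^2\le c_1w^2/k$. So if $c_1\le(28C_0)^{-2}$, then $\|u_\sigma\|_\infty\le\|u_\sigma\|_{\mathscr H}\le1/2$. Since $q(k)\le k$, we also have $\rho:=na^2/256\le|J|/32$.

*Step 2: the rule.* Use $r$ deterministic rounds, each of length at most $\lceil n/r\rceil\le2n/r$. Let $\mathcal H_t=(j_i,Y_i)_{i\le t}$, where the indices $j_i$ are defined next, and let $M_t=\mathbb E_\pi[\sigma\mid\mathcal H_t]$.

At the start of round $b$, put $M=M_{t_{b-1}}$. As in Section 6.1, at least $31|J|/32$ indices $j\in J$ have $\mathrm{osc}_j(g_M)\le1/4$, and for each of them $h+g_M$ has a zero $z_j\in A_j$. Lemma A.5 gives a probability vector $p$ on these indices with
$$p_j\le\frac2{|J|},\qquad\sum_jp_j\,\psi(z_j)\psi(z_j)^\top\preceq\frac{D^2}kI. \tag{6.4}$$
For each $t$ in round $b$, draw $j_t$ independently from $p$ and set $X_t=z_{j_t}$. This is an $r$-round rule, whose seed is the sequence of uniform variables used for the draws. By Lemma A.2,
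$$\mathbb P_\pi\{\mathcal E(u)\le\rho\}\le2e^{-\rho/2}. \tag{6.5}$$

*Step 3: the divergence.* The likelihood ratios depend on the data only through $\mathcal H_n$, so we may compute divergences for $\mathcal H_n$. The divergence of a sign with mean $y$ from a fair sign is at most $y^2$. For $t$ in round $b$, the choice of $z_j$ gives
$$u_\sigma(X_t)=a\langle\sigma-M_{t_{b-1}},\psi(X_t)\rangle. \tag{6.6}$$
Given $\mathcal H_{t-1}$, the index $j_t$ is independent of $\sigma$. Therefore
$$\mathbb E_\pi[Y_t\mid\mathcal H_{t-1},j_t]=a\langle M_{t-1}-M_{t_{b-1}},\psi(X_t)\rangle.$$
The chain rule and (6.4) now give
$$\mathrm{KL}(\bar{\mathbb P}_\pi\|\mathbb P_0)\le\frac{a^2D^2}k\sum_{b}\sum_{t_{b-1}<t\le t_b}\mathbb E_\pi|M_{t-1}-M_{t_{b-1}}|^2\le\frac{a^2D^2}k\cdot\frac{2n}r\,\mathbb E_\pi|M_n|^2 .$$
The last step holds because $(M_t)$ is a martingale with $M_0=0$. Each summand is at most $\mathbb E_\pi|M_{t_b}-M_{t_{b-1}}|^2$, and these quantities sum over $b$ to $\mathbb E_\pi|M_n|^2$.

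By subadditivity of entropy and Pinsker's inequality, a law on $\{-1,1\}^k$ with mean $M$ has divergence at least $|M|^2/2$ from the uniform law. Applying this to the posterior, and writing $\mathrm I$ for mutual information, we get
$$\tfrac12\mathbb E_\pi|M_n|^2\le\mathrm I(\sigma;\mathcal H_n)\le2^{-k}\sum_\sigma\mathrm{KL}(\mathbb P_{u_\sigma}\|\mathbb P_0)\le\mathbb E_\pi\mathcal E(u)\le na^2D^2 .$$
The last inequality uses (6.4), (6.6) and $\mathbb E_\pi|\sigma-M_t|^2\le k$. Since $q(k)^2\le rk$, we conclude that
$$\mathrm{KL}(\bar{\mathbb P}_\pi\|\mathbb P_0)\le\frac{4D^4(na^2)^2}{rk}\le4D^4c_1^2 .$$
Choose $c_1$ so that this is at most $(1-\alpha-\delta)^2/9$. Then (6.3), (6.5) and Lemma A.3(ii) give $n\Delta^*_{n,r}(\mathcal B)\ge c\,q(k_*)$. ∎

### 6.7 Proof of Corollaries 4.4 and 4.5

Under polynomial decay, (4.1) gives
$$k_*\asymp\max\big\{(n/\sqrt r)^{2/(2\beta+1)},\ n^{1/(\beta+1)}\big\}.$$
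So $q(k_*)/n$ is of the order stated in Corollary 4.4. It remains to remove the logarithm when $r>k_*$.

By Lemma A.7(i), the eigenvalues of $\mathbf K$ satisfy $\nu_{2j+1}\le\nu_{2j}\le nw_j^2/j\lesssim nj^{-\beta}$ for $j\ge1$. Also $\nu_1\le n$. For $\mu=n^{1/(\beta+1)}$, it follows that
$$\gamma(\mu)\lesssim\sum_{j\ge1}\log\big(1+(n/\mu)j^{-\beta}\big)\lesssim(n/\mu)^{1/\beta}=\mu.$$
Theorem 4.2 then gives $n\Delta^*_{n,r}(\mathcal B)\lesssim n^{1/(\beta+1)}\lesssim k_*$.

Under exponential decay, (4.1) and $k\le kq(k)\le k^2$ give $k_*\asymp\log(en)$. Corollary 4.5 follows from Theorem 4.3. ∎

## A Technical results

The first lemma attaches an arc to each of $k$ given points. The arcs must be short enough that every function in the class is nearly constant on most of them. They must also be long enough that one function of comparable size changes sign on many of them.

**Lemma A.1 (Crossing lemma).** *Let $C_0=2^{38}$ and $x_1,\dots,x_k\in\mathcal X$. Let $G$ be a compact convex symmetric subset of a finite-dimensional space of continuous functions on $\mathcal X$. Suppose that $\sum_jg(x_j)^2\le k$ for all $g\in G$. Suppose also that some $g^\circ\in G$ has $g^\circ(x_j)\in\{-1,1\}$ for all $j$, with both signs occurring.*

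*Then there are path-connected sets $A_j\ni x_j$, a set $J\subset[k]$ with $|J|\ge k/C_0$, and a function $h\in C_0(G+[-1,1])$ such that, with $\mathrm{osc}_j(g)=\sup_{x\in A_j}|g(x)-g(x_j)|$:*

*(a) for every $g\in G$, at most $|J|/32$ indices $j\in[k]$ have $\mathrm{osc}_j(g)>1/4$;*

*(b) $h(A_j)\supset[-2,2]$ for every $j\in J$.*

*Proof.* Let $N=2^{32}$. For each $j$, take a path $\zeta_j:[0,1]\to\mathcal X$ from $x_j$ to a point where $g^\circ$ equals $-g^\circ(x_j)$. Choose a finite set $G'\subset G$ that contains $g^\circ$ and approximates every element of $G$ within $1/16$, uniformly on these paths. For $g\in G'$, define the exit time
$$\tau_j(g)=\inf\{y\in[0,1]:|g(\zeta_j(y))-g(x_j)|\ge1/8\},\qquad\inf\emptyset=\infty.$$

*The arcs.* Following the stable lottery argument of Cheng et al. (2020), consider a finite zero-sum game. One player picks $g_1,\dots,g_{N-1}\in G'$. The other picks $g\in G'$ and receives the number of $j$ with $\tau_j(g)<\min_{i<N}\tau_j(g_i)$.

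Against any mixed strategy for $g$, the first player can draw the $g_i$ independently from that same strategy. Among $N$ exchangeable numbers, a given one is the strict minimum with probability at most $1/N$. So the value of the game is at most $k/N$.

By the minimax theorem, there is a random tuple $(g_1,\dots,g_{N-1})$ that holds every $g$ to this value. Put $g_N=g^\circ$ and $T_j=\min_{i\le N}\tau_j(g_i)\le1$. Then
$$\sum_j\mathbb P\{\tau_j(g)<T_j\}\le k/N\qquad\text{for every }g\in G'.$$
Let $y_j$ be a median of $T_j$, and define $A_j=\zeta_j([0,y_j])$.

If $g\in G'$ and $\tau_j(g)<y_j$, then $\mathbb P\{\tau_j(g)<T_j\}\ge1/2$. So this happens for at most $2k/N$ indices, and $\mathrm{osc}_j(g)\le1/8$ for all the others. Passing from $G'$ to $G$, we obtain
$$\#\{j:\mathrm{osc}_j(g)>1/4\}\le2k/N=2^{-31}k\qquad\text{for every }g\in G. \tag{A.1}$$

*The function $h$.* Since $\mathbb P\{T_j\le y_j\}\ge1/2$, we can fix a realization of the tuple with $T_j\le y_j$ for at least $k/2$ indices. For each such $j$, there are $x_j'\in A_j$ and $i(j)\le N$ with $|g_{i(j)}(x_j')-g_{i(j)}(x_j)|=1/8$.

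Let $h_0=\sum_{i\le N}\epsilon_ig_i\in NG$, with independent fair signs $\epsilon_i$. Flipping $\epsilon_{i(j)}$ changes $h_0(x_j')-h_0(x_j)$ by $1/4$. Hence $|h_0(x_j')-h_0(x_j)|\ge1/8$ with probability at least $1/2$. Also $\mathbb E\sum_jh_0(x_j)^2\le Nk$, so on average at most $k/9$ indices have $|h_0(x_j)|>3\sqrt N$.

Since $1/4-1/9>1/8$, we can fix signs for which at least $k/8$ indices have both $|h_0(x_j')-h_0(x_j)|\ge1/8$ and $|h_0(x_j)|\le3\sqrt N$. For each of them, $h_0(A_j)$ contains an interval $I_j\subset[-4\sqrt N,4\sqrt N]$ of length $1/8$.

A uniform point of $[-4\sqrt N,4\sqrt N]$ lies in the middle half of $I_j$ with probability $1/(128\sqrt N)$. So some point $b$ of this range lies in the middle half of $I_j$ for all $j$ in a set $J$ with
$$|J|\ge k/(1024\sqrt N)=2^{-26}k.$$
Then $h=64(h_0-b)$ belongs to $C_0(G+[-1,1])$ and satisfies (b). Part (a) follows from (A.1). ∎

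**Lemma A.2 (Energy at the zeros).** *In the setting of Lemma A.1, let $g_\sigma\in G$, $\sigma\in\{-1,1\}^k$, satisfy $g_\sigma(x_j)=\sigma_j$. Let $a>0$ be such that $u_\sigma=a(h+g_\sigma)$ has $|u_\sigma|\le1/2$ for all $\sigma$, and let $\pi$ be the law of $u_\sigma$ for uniform $\sigma$. Consider a rule in which the history $(j_i,Y_i)_{i<t}$ determines:*

- *a function $m_t\in\mathrm{conv}\{g_\sigma\}$;*
- *a probability vector $p_t$ on $\{j\in J:\mathrm{osc}_j(m_t)\le1/4\}$, with entries at most $2/|J|$;*
- *a zero $z_{t,j}\in A_j$ of $h+m_t$ for each such $j$.*

*The rule draws $j_t\sim p_t$ and sets $X_t=z_{t,j_t}$. If $\rho=na^2/256\le|J|/32$, then $\mathbb P_\pi\{\mathcal E(u)\le\rho\}\le2e^{-\rho/2}$.*

*Proof.* We first work under the law $\mathbb Q$ in which $\sigma$ is uniform and the data independently follow $\mathbb P_0$. Let $\hat\sigma_{t,j}\in\{-1,1\}$ be the sign of $m_t(x_j)$, with $\mathrm{sign}\,0=1$. Call time $t$ *accurate* if $\sum_jp_{t,j}\mathbf 1\{\sigma_j\ne\hat\sigma_{t,j}\}\le1/4$.

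Since $\sum_jp_{t,j}^2\le2/|J|$, Hoeffding's inequality shows that each time is accurate with probability at most $e^{-|J|/16}$. Let $V$ be the number of inaccurate times. By Markov's inequality, $\mathbb Q\{V\le n/2\}\le2e^{-|J|/16}$.

Suppose that $j=j_t$ has $\sigma_j\ne\hat\sigma_{t,j}$ and $\mathrm{osc}_j(g_\sigma)\le1/4$. Then
$$|u_\sigma(X_t)|=a\,|(g_\sigma-m_t)(X_t)|\ge a\big(|\sigma_j-m_t(x_j)|-\tfrac12\big)\ge a/2 .$$
At an inaccurate time, Lemma A.1(a) shows that this event has probability at least $1/4-1/16>1/8$, given $\sigma$ and the history.

Let $U$ be the number of times with $|u_\sigma(X_t)|\ge a/2$. Since $1-(1-e^{-1})/8\le e^{-1/16}$, successive conditioning gives $\mathbb E_{\mathbb Q}\,e^{V/16-U}\le1$. Hence $\mathbb Q\{U\le n/64,\ V>n/2\}\le e^{-n/64}$.

The event $\Omega=\{\mathcal E(u_\sigma)\le\rho\}$ implies $U\le n/64$. Moreover, $2a=|u_\sigma(x_1)-u_{-\sigma}(x_1)|\le1$, so $n/64\ge2\rho$. Therefore
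$$\mathbb Q(\Omega)\le2e^{-|J|/16}+e^{-n/64}\le3e^{-2\rho}.$$

The density of $\mathbb P_\pi$ with respect to $\mathbb Q$ is $L=\prod_t(1+u_\sigma(X_t)Y_t)$. Under $\mathbb Q$, the variable $L^2/\prod_t(1+u_\sigma(X_t)^2)$ has mean one, so $\mathbb E_{\mathbb Q}[L^2\mathbf 1_\Omega]\le e^\rho$. The Cauchy–Schwarz inequality gives $\mathbb P_\pi(\Omega)^2\le3e^{-\rho}$. ∎

**Lemma A.3 (From priors to lower bounds).** *Suppose $(A_1)$ holds, and let $\eta=1-\alpha-\delta$.*

*(i) $n\Delta^*_{n,r}(\mathcal F)\ge\eta^2/4$.*

*(ii) Suppose an $r$-round rule and a prior $\pi$ on $\mathcal F$ satisfy $\mathrm{KL}(\bar{\mathbb P}_\pi\|\mathbb P_0)\le\eta^2/9$ and $\mathbb P_\pi\{\mathcal E(u)\le\rho\}\le2e^{-\rho/2}$. Then $n\Delta^*_{n,r}(\mathcal F)\ge c\rho$.*

*Proof.* (i) The constant $u=\eta/(2\sqrt n)$ lies in $\mathcal F$. It has energy $\eta^2/4$, and $\mathrm{KL}(\mathbb P_u\|\mathbb P_0)\le\eta^2/4$. By Pinsker's inequality, every test of level $\alpha$ has $\mathbb E_u(1-\phi)>1-\alpha-\eta=\delta$.

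(ii) If $\rho<2\log(6/\eta)$, use (i). Otherwise, Pinsker's inequality shows that every test of level $\alpha$ has
$$\mathbb E_\pi\big[(1-\phi)\mathbf 1\{\mathcal E(u)>\rho\}\big]\ge1-\alpha-\eta/3-\eta/3>\delta.$$
So (1.1) fails whenever $n\Delta\le\rho$. ∎

**Lemma A.4 (Well-conditioned points).** *Suppose $(A_2)$ holds, $m\ge8$ and $w=w_{m-1}>0$. Then there are $\lfloor m/8\rfloor$ points whose Gram matrix is at least $(w^2/32)I$.*

*Proof.* The supremum of the Gram determinants of $m$ points is finite, and it is positive because $w>0$. Choose $x_1,\dots,x_m$ whose Gram matrix $\Gamma$ attains at least half of it. Let $V_j$ be the span of $K(\cdot,x_i)$, $i\ne j$, and let $d_j=\mathrm{dist}(K(\cdot,x_j),V_j)$.

Replacing $x_j$ by $x$ multiplies the determinant by $\mathrm{dist}(K(\cdot,x),V_j)^2/d_j^2$, so this ratio is at most $2$. Hence $w^2\le2d_j^2$, and $\mathrm{Tr}\,\Gamma^{-1}=\sum_jd_j^{-2}\le2m/w^2$. At least $m/2$ eigenvalues of $\Gamma$ are therefore at least $w^2/4$. That is, $\Gamma\succeq(w^2/4)\Pi$ for an orthogonal projection $\Pi$ of rank at least $m/2$.

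We use the restricted invertibility theorem of Bourgain and Tzafriri, in the form of Spielman and Srivastava (2012, Theorem 2). For an $m\times m$ matrix $L$ and $0<y<1$, it provides at least $\lfloor y^2\|L\|_F^2/\|L\|_{\rm op}^2\rfloor$ columns of $L$ whose Gram matrix has smallest eigenvalue greater than $(1-y)^2\|L\|_F^2/m$.

With $L=\Pi$ and $y=1/2$, we obtain a principal submatrix of $\Pi$ of size $\lfloor m/8\rfloor$ that is at least $I/8$. The corresponding submatrix of $\Gamma$ is at least $(w^2/32)I$. ∎

The next lemma turns the counting bound of Lemma A.1(a) into an operator bound. The use of Gaussian averaging and duality for this purpose follows the factorization theory of Maurey (1974).

**Lemma A.5 (A spread-out design on the arcs).** *There is an absolute constant $D$ with the following property. In Lemma A.1, let $G=\{g_v:|v|\le\sqrt k\}$, where $g_v=\langle v,\psi(\cdot)\rangle$ and $g_v(x_j)=v_j$. Let $J'\subset J$ have at least $31|J|/32$ elements, and let $z_j\in A_j$ for $j\in J'$. Then some probability vector $p$ on $J'$ satisfies (6.4).*

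*Proof.* Put $D_1=\sqrt{128C_0}$ and $D=4(D_1+1)$. Fix a positive semidefinite matrix $W$ of trace one. Call $j\in J'$ *large* if $k\,\psi(z_j)^\top W\psi(z_j)>D^2$.

Let $v\sim N(0,kW)$. The event $\Omega=\{|v|\le2\sqrt k\}$ has probability at least $3/4$. On $\Omega$ we have $g_v/2\in G$, so $\mathrm{osc}_j(g_v)\le1/2$ for all but $|J|/32$ indices. Also $|v_j|\le D_1$ for all but $4k/D_1^2\le|J|/32$ indices. Thus, on $\Omega$, at most $|J|/16$ indices have $|g_v(z_j)|>D_1+1$.

For a large $j$, the variable $g_v(z_j)$ is centered Gaussian with standard deviation greater than $D$. So $|g_v(z_j)|>D_1+1$ with probability at least $3/4$, and this happens together with $\Omega$ with probability at least $1/2$. Taking expectations, at most $|J|/8$ indices are large.

At least $|J|/2$ indices of $J'$ are therefore not large. The uniform vector $p$ on them satisfies $p_j\le2/|J|$ and
$$\sum_jp_j\,\psi(z_j)^\top W\psi(z_j)\le D^2/k.$$
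The left side is bilinear in $(p,W)$, and both range over compact convex sets. By the minimax theorem, a single $p$ with $p_j\le2/|J|$ satisfies this inequality for every $W$. This is (6.4). ∎

The last two lemmas are standard.

**Lemma A.6.** *For any rule, any fixed function $f$ and any real $\kappa$,*
$$\mathbb E_u\exp\Big(\kappa\sum_tf(X_t)\xi_t-\frac{\kappa^2}2\mathcal E(f)\Big)\le1.$$
*Hence, for $\kappa>0$, with probability at least $1-\delta$ we have $\sum_tf(X_t)\xi_t\ge-\frac\kappa2\mathcal E(f)-\frac1\kappa\log\frac1\delta$.*

*Proof.* Given the past, $\xi_t$ is centered and lies in an interval of length $2$. Apply Hoeffding's lemma successively. The second claim follows from the first, with $-\kappa$ in place of $\kappa$, by Markov's inequality. ∎

**Lemma A.7.** *Let $\Gamma$ be the Gram matrix of $x_1,\dots,x_\ell$, with eigenvalues $\nu_1\ge\nu_2\ge\cdots$, and let $H=\Gamma(\Gamma+\mu I)^{-1}$.*

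*(i) $\sum_{i>k}\nu_i\le\ell w_k^2$ for every $k$.*

*(ii) $y^\top(I-H)y\le\sum_i(y_i-f(x_i))^2+\mu\|f\|^2_{\mathscr H}$ for all $y\in\mathbb R^\ell$ and $f\in\mathscr H$.*

*Proof.* By the Eckart–Young theorem, the left side of (i) is the minimum of $\sum_i\mathrm{dist}(K(\cdot,x_i),V)^2$ over subspaces $V$ of dimension at most $k$. The left side of (ii) equals $\mu\,y^\top(\Gamma+\mu I)^{-1}y$. This is the minimum over $f$ of the right side, attained by kernel ridge regression. ∎
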